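# The exact laws of the acyclic product of left exact localizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anel, Biedermann, Finster and Joyal proved that the left exact localizations of an ∞-topos carry a product obeying the basic laws of the product of ideals. We strengthen their theorem to an equivalence: every complete lattice with a product obeying these laws embeds in the left exact localizations of an ∞-topos. In particular, so does the lattice of ideals of every commutative ring. We also characterize the product by an excision property, through a Blakers–Massey theorem for cubes and its converse. As applications we settle three questions from their paper and construct a non-contractible ∞-connected object with contractible suspension.

## 1. Introduction

"Category" and "topos" mean ∞-category and Grothendieck ∞-topos. A *morphism* of topoi is a cocontinuous left exact functor, and $\mathcal S$ is the topos of spaces.

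A class of maps in a topos $\mathcal E$ is *acyclic* if it contains the isomorphisms and is closed under composition, base change and colimits. It is a *congruence* if it is also closed under finite limits. Congruences $K$ of small generation correspond to accessible left exact localizations $\mathcal E\to\mathcal E/\!/K$. We write $\mathcal U^a$ and $\mathcal U^c$ for the acyclic class and the congruence generated by $\mathcal U$. The *acyclic product* is $KL=(K\square L)^a$, where $\square$ is the pushout product. The congruence of ∞-connected maps is $\mathrm{Conn}_\infty$.

A *⊗-frame* is a complete lattice with a commutative monoid structure that preserves suprema in each variable and whose unit $1$ is the top element. An element $y$ is *radical* if $z^2\le y$ implies $z\le y$. The least radical element above $x$ is $\sqrt x$.

### Previously known results

The main theorem of Anel, Biedermann, Finster and Joyal [A1, Theorem 3.3.3] says that the acyclic product of two congruences is a congruence, so that the poset $\mathrm{Cong}(\mathcal E)$ is a ⊗-frame. They identify Goodwillie's tower [A1, Theorem 4.3.1] and Weiss's tower [A4] with towers of powers of a congruence.

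Thus chains of powers occur inside $\mathrm{Cong}(\mathcal E)$. Frames occur as lattices of closed subtopoi, and Hoyois's topoi of parametrized objects [H1] give further examples. To my knowledge there was no general realization theorem, even for the ideals of a ring, which motivate [A1]. On the side of excision, the known result for arbitrary congruences is the Blakers–Massey theorem for squares [A2].

### New results

**Theorem A.** *Let $Q$ be a small complete lattice with a binary operation. The following are equivalent.*

1. *There are a topos $\mathcal E$ and an injective map $\kappa:Q\to\mathrm{Cong}(\mathcal E)$ that preserves all suprema and takes the operation to the acyclic product.*
2. *The operation is commutative and associative, preserves suprema in each variable, and satisfies $xy\le x$.*

*In (1), one can arrange that the hypercompletion of $\mathcal E$ is $\mathcal S$, and that every $\kappa(x)$ is of small generation and contained in $\mathrm{Conn}_\infty$. If $Q$ is a ⊗-frame, one can also arrange that $\kappa(1)=\mathrm{Conn}_\infty$.*

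The implication (1)⇒(2) is the theorem of [A1]. The converse is new.

Call an embedding *unital* if $\kappa(1)$ is the class $\mathrm{All}$ of all maps. A ⊗-frame is *local* if it has a largest element different from $1$. It is *algebraic* if every element is a supremum of compact elements and the product of two compact elements is compact.

**Theorem B.** *Let $Q$ be a small ⊗-frame.*

1. *If $Q$ embeds unitally in some $\mathrm{Cong}(\mathcal E)$, then it satisfies*
$$\sqrt x=1\ \Longrightarrow\ x=1.\tag{R}$$
2. *$Q$ embeds unitally in $\mathrm{Cong}(\mathcal E)$ for some $\mathcal E$ with hypercompletion $\mathcal S$ if and only if $Q$ is local.*
3. *An algebraic $Q$ embeds unitally in some $\mathrm{Cong}(\mathcal E)$ if and only if it satisfies* (R). *This holds for every finite ⊗-frame and for the ⊗-frame of ideals of every commutative ring.*

We do not claim that these embeddings preserve infima. We also do not classify unital embeddings outside the local and algebraic cases.

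For an $n$-cube $X:\mathcal P([n])\to\mathcal E$, where $[n]=\{1,\dots,n\}$, the *gap map* is $X(\emptyset)\to\lim_{S\ne\emptyset}X(S)$. The *cogap map* is $\operatorname{colim}_{S\neq[n]}X(S)\to X([n])$. A *$T$-face* is a face whose set of directions is $T$.

**Theorem C.** *Let $K_1,\dots,K_n$ be congruences in $\mathcal E$, and put $K_T=\prod_{i\in T}K_i$.*

1. *For an $n$-cube $X$, the following are equivalent:*
   - (G) *for all $T\ne\emptyset$, the gap map of every $T$-face lies in $K_T$;*
   - (G′) *for all $T\ne\emptyset$, the cogap map of every $T$-face lies in $K_T$.*
2. *A morphism $\varphi:\mathcal E\to\mathcal F$ inverts $K_1\cdots K_n$ if and only if it sends every strongly cocartesian $n$-cube, whose edges in direction $i$ lie in $K_i$, to a cartesian cube.*

So for every congruence $K$ of small generation, $\mathcal E\to\mathcal E/\!/K^{n+1}$ is the universal morphism that is $n$-excisive on cubes of maps in $K$.

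In Goodwillie's or Weiss's calculus, Theorem C says that a strongly cocartesian $n$-cube with $P_{k_i}$-equivalences in direction $i$ has a gap map that is a $P_{k_1+\dots+k_n+n-1}$-equivalence. The case $n=2$ is in [A3, A4].

**Corollary D.**

1. *An idempotent congruence need not be generated by monomorphisms.*
2. *The completion towers of $K$ and of its nilradical $\sqrt K$ can have different limits.*
3. *The inclusion $\sqrt{\mathrm{Iso}}\subseteq\mathrm{Conn}_\infty$ can be strict.*
4. *Some topos contains a non-contractible ∞-connected object whose suspension is contractible.*

Parts (1) and (3) supply examples sought in [A1, Remarks 3.4.2 and 3.5.17]. Part (2) refutes the expectation of [A1, Remark 4.2.3]. Part (4) gives a topos in which the *plus principle*, that simply connected acyclic objects are contractible, fails; see [BJR, H2].

We prove Theorem A in two steps. Section 3 realizes any ⊗-frame by localizing tensor ideals. Section 4 realizes localizing tensor ideals by congruences.

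## 2. Preliminaries

Facts (F1)–(F3) below are from [A1, §§2–3].

**(F1)** We have $\mathcal U^a\mathcal W^a=(\mathcal U\square\mathcal W)^a$. If $\mathcal U$ is closed under diagonals, then $\mathcal U^a=\mathcal U^c$. Congruences satisfy two-out-of-three and are closed under cobase change. A map lies in a congruence if its base change along an effective epimorphism does. Products preserve small generation.

**(F2)** A morphism $\varphi$ induces a morphism of ⊗-frames $K\mapsto\varphi(K)^a$. For a quotient $\mathcal E\to\mathcal E/\!/L$, this identifies the congruences containing $L$ with $\mathrm{Cong}(\mathcal E/\!/L)$. The only congruences of $\mathcal S$ are $\mathrm{Iso}$ and $\mathrm{All}$.

**(F3)** Let $K^{\rm mono}$ be the congruence generated by the monomorphisms in $K$. Then $K\mapsto K^{\rm mono}$ is a morphism of ⊗-frames onto a frame. We have $K^{\rm mono}=\mathrm{Iso}$ if and only if $K\subseteq\mathrm{Conn}_\infty$. In that case $\sigma K=K$, where $\sigma=\{S^0\to1\}^a$. The congruence $\mathrm{Conn}_\infty$ is radical.

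We also use the following special case of [A2, Theorem 4.1.1].

**(BM)** If $K,L$ are congruences with $KL=\mathrm{Iso}$, then a pushout square of a map in $K$ along a map in $L$ is a pullback.

Finally, we need standard properties of Whitehead products.

**Lemma 2.1.** *For pointed objects of a topos and $n\geq 2$, there are natural maps*
$$w_n:\Sigma(A_1\wedge\dots\wedge A_n)\to\Sigma A_1\vee\dots\vee\Sigma A_n$$
*such that $\Omega w_n$ has a pointed retraction and $\Sigma w_2$ is null.*

*Proof.* By [DH], there is a natural fibre sequence
$$\Sigma(\Omega X\wedge\Omega Y)\xrightarrow{j}X\vee Y\to X\times Y$$
which splits naturally after looping:
$$\Omega(X\vee Y)\simeq\Omega X\times\Omega Y\times\Omega\Sigma(\Omega X\wedge\Omega Y).$$
So $\Omega j$ has a retraction. Also $\Sigma j$ is null, since $\Sigma(X\vee Y)\to\Sigma(X\times Y)$ has a retraction.

Let $w_2$ be the composite of $j$ with $\Sigma(A_1\wedge A_2)\to\Sigma(\Omega\Sigma A_1\wedge\Omega\Sigma A_2)$. The latter map has a retraction, obtained by applying the counit $\Sigma\Omega\to\mathrm{id}$ twice.

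The splitting shows that if $\Omega f$ has a pointed retraction, then so does $\Omega(f\vee\mathrm{id})$. We may therefore put $w_n=(w_{n-1}\vee\mathrm{id})\circ w_2$. ∎

## 3. Every ⊗-frame consists of localizing ideals

A *tensor category* is a stable presentably symmetric monoidal category. Modules and algebras over it are taken in $\mathrm{Pr}^L$.

For a module $N$ over $\mathcal V$ and a set $S$ of objects of $\mathcal V$, let $\mathrm{Loc}(SN)$ be the localizing subcategory generated by the objects $e\otimes y$ with $e\in S$ and $y\in N$. Let $H(M,N)$ be the $\mathcal V$-module of cocontinuous $\mathcal V$-linear functors $M\to N$. Its colimits and $\mathcal V$-action are pointwise.

The next proposition shows that relations holding in a module can be imposed on an algebra without causing further collapse.

**Proposition 3.1.** *Let $N$ be a module over a tensor category $\mathcal V$. Let $(X_j,S_j)_{j\in J}$ be a small family, with $X_j\in\mathcal V$ and $S_j$ a set of objects of $\mathcal V$, such that $X_j\otimes N\subseteq\mathrm{Loc}(S_jN)$. Then there is a commutative $\mathcal V$-algebra $\mathcal C$ such that:*

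- (a) *the image of $X_j$ lies in $\mathrm{Loc}(S_j\mathcal C)$ for every $j$;*
- (b) *every $y\in N$ equals $\Phi(\mathbf 1)$ for some $\Phi\in H(\mathcal C,N)$.*

*Proof.* We adjoin free resolutions of the $X_j$ and interpret them in $N$ as transfinite Adams resolutions, as in the small object argument.

We may assume $0\in S_j$ for all $j$. Put $S=\bigcup S_j$, and let $\lambda>|S|$ be an infinite regular cardinal. Call a module $N'$ *good* if:

- it is generated by a set $\mathcal G$ of $\lambda$-compact objects that is closed under shifts and under $e\otimes-$ for $e\in S$;
- $X_j\otimes N'\subseteq\mathrm{Loc}(S_jN')$ for all $j$.

The right adjoints $[e,-]$ of the functors $e\otimes-$ on $N$ are accessible. We can therefore choose $\lambda$ so large that $N$ is good.

*Step 1: free resolutions.* Given a module $M$ and objects $Z\in M$, $e\in S$, form a module $M^+$ by freely adjoining an object $R$ and a map $e\otimes R\to Z$. Explicitly, $M^+$ is the pushout of $M\oplus\mathcal V\leftarrow\mathcal V\oplus\mathcal V\to\mathcal V[\Delta^1]$, where $\mathcal V[\Delta^1]$ is the free module on an arrow. Thus $H(M^+,N')$ is the category of triples
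$$\big(\Phi\in H(M,N'),\quad r\in N',\quad e\otimes r\to\Phi Z\big).$$
The restriction to $H(M,N')$ has a fully faithful left adjoint, given by $r=0$. It has a fully faithful right adjoint, given by $r=[e,\Phi Z]$ and the counit.

Start from $M_0=\mathcal V$ and treat the indices $j$ one after another, in a well-ordering. For a given $j$, choose a sequence $(e_\alpha)_{\alpha<\lambda}$ in $S_j$ taking each value cofinally often. Put $Z_{j,0}=X_j\otimes\mathbf 1$. At step $\alpha$, adjoin $R_{j,\alpha}$ and a map $e_\alpha\otimes R_{j,\alpha}\to Z_{j,\alpha}$, and let $Z_{j,\alpha+1}$ be its cofibre. At limit steps take colimits, both of modules and of the objects $Z_{j,\alpha}$.

Let $M'$ be the resulting module. By construction,
$$\operatorname{fib}(X_j\otimes\mathbf 1\to Z_{j,\lambda})\in\mathrm{Loc}(S_jM').\tag{3.1}$$
Evaluation at $\mathbf 1$ is a functor $H(M',N')\to N'$. Iterating the adjoints above gives it a fully faithful left adjoint and a fully faithful right adjoint $\rho$. At limit steps one takes the compatible family of extensions; the relevant mapping spaces are limits of towers of equivalences.

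*Step 2: if $N'$ is good, so is $H(M',N')$.* Call $\Phi(\mathbf 1)$ and the objects $\Phi(R_{j,\alpha})$ the *coordinates* of $\Phi$. The functors whose coordinates all vanish, except possibly a specified one, form a submodule. That coordinate identifies this submodule with $N'$.

Let $P(G)$ be the object of this submodule corresponding to $G\in\mathcal G$. For the coordinate $\Phi(\mathbf 1)$ we have $\mathrm{Map}(P(G),\Phi)=\mathrm{Map}(G,\Phi\mathbf 1)$. For the other coordinates,
$$\mathrm{Map}(P(G),\Phi)=\operatorname{fib}\big(\mathrm{Map}(G,\Phi R_{j,\alpha})\to\mathrm{Map}(e_\alpha\otimes G,\Phi Z_{j,\alpha})\big).$$
So the objects $P(G)$ are $\lambda$-compact. They are closed under shifts and under the action of $S$.

If $\Phi$ is right orthogonal to all of them, these formulas show by transfinite induction that $\Phi$ vanishes on every stage of $M'$. Hence they generate. Finally, $H(M',N')$ is generated by submodules equivalent to $N'$, so it inherits the second condition of goodness.

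*Step 3: if $N'$ is good and $\Phi=\rho(y)$, then $\Phi Z_{j,\lambda}=0$.* Let $e\in S_j$ and $G\in\mathcal G$. A map $e\otimes G\to\Phi Z_{j,\lambda}$ factors through some $\Phi Z_{j,\alpha}$ with $\alpha<\lambda$ and $e_\alpha=e$. It then factors through the counit $e\otimes[e,\Phi Z_{j,\alpha}]\to\Phi Z_{j,\alpha}$, so it becomes null in $\Phi Z_{j,\alpha+1}$.

Thus $\Phi Z_{j,\lambda}$ is right orthogonal to $\mathrm{Loc}(S_jN')$. It also belongs to $\mathrm{Loc}(S_jN')$, by (3.1) and because $X_j\otimes y$ does. So it is zero.

*Step 4: the algebra.* Let $M$ be the quotient of $M'$ by the submodule generated by the $Z_{j,\lambda}$. Let $\mathcal C$ be the free commutative $\mathcal V$-algebra on the pointed module $\mathcal V\to M$. Then (a) follows from (3.1).

The formula for the free commutative algebra on an $\mathbb E_0$-algebra [HA, §3.1.3] gives
$$\mathcal C=\operatorname*{colim}_{I\in\mathrm{FI}}M^{\otimes I},\qquad H(\mathcal C,N)=\lim_{I\in \mathrm{FI}^{\rm op}}H(M^{\otimes I},N).$$
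Here $\mathrm{FI}$ is the category of finite sets and injections, and tensor products are over $\mathcal V$.

Put $N_I=H(M'^{\otimes I},N)$. For $i\in I$ we have $N_I=H(M',N_{I\setminus i})$, so every $N_I$ is good by Step 2. By Step 1, every restriction $r:N_{I'}\to N_I$ along an injection has fully faithful left and right adjoints.

Let $B_I\subseteq N_I$ be the image of the right adjoint of $r_I:N_I\to N_\emptyset=N$. Then $B_I=(\ker r_I)^\perp$, and $r_I:B_I\to N$ is an equivalence.

Restriction carries $B_{I'}$ into $B_I$. Indeed, its left adjoint $\ell$ satisfies $r_{I'}\ell=r_I\,r\,\ell=r_I$, so $\ell$ carries $\ker r_I$ into $\ker r_{I'}$.

For each $i\in I$, an object of $B_I$ is in the image of $\rho:N_{I\setminus i}\to N_I$. By Step 3 it kills all the $Z_{j,\lambda}$ in the $i$-th variable. Thus $B_I$ is contained in the full subcategory $H(M^{\otimes I},N)$ of $N_I$.

It follows that $H(\mathcal C,N)$ contains $\lim_IB_I$. All transition functors in this limit are equivalences and $\mathrm{FI}$ is weakly contractible. So $\lim_IB_I\to N$ is an equivalence, which proves (b). ∎

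Let $\mathrm{Id}(\mathcal C)$ be the poset of localizing ideals of $\mathcal C$ generated by a set of objects. The product $IJ$ is the localizing subcategory generated by the objects $V\otimes W$ with $V\in I$ and $W\in J$.

**Proposition 3.2.** *For every small ⊗-frame $Q$, there are a tensor category $\mathcal C$ and an injective map $Q\to\mathrm{Id}(\mathcal C)$ preserving suprema, products and the unit.*

*Proof.* Regard $Q$ as a discrete commutative monoid. Let $\mathcal V$ be the category of $Q$-graded spectra with Day convolution, and let $e_a$ be the sphere in degree $a$. Then $e_a\otimes e_b=e_{ab}$.

The module $\mathrm{Fun}^L(\mathcal V,\mathrm{Sp})$ consists of families of spectra $(y(c))_{c\in Q}$, with $(e_a\otimes y)(c)=y(ac)$. For $d\in Q$, the families with $y(c)=0$ for all $c\le d$ form a submodule $N_d$, because $ac\le c$. We claim that
$$\mathrm{Loc}(e_aN_d)=\{y:\ y(c)=0\text{ whenever }ac\le d\}.\tag{3.2}$$
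The inclusion $\subseteq$ is clear. For the other, let $\delta_c$ be the family consisting of the sphere at $c$. If $ac\not\le d$, then $\delta_{ac}\in N_d$, and $\delta_c$ is a retract of $e_a\otimes\delta_{ac}$.

Suppose $a\le\bigvee T$ for a subset $T\subseteq Q$. If $ac\not\le d$, then $bc\not\le d$ for some $b\in T$. By (3.2), the module $N=\prod_dN_d$ therefore satisfies
$$e_a\otimes N\subseteq\mathrm{Loc}(\{e_b\}_{b\in T}N).$$
Apply Proposition 3.1 to all such pairs $(a,T)$, and let $I_a\subseteq\mathcal C$ be the ideal generated by $e_a$. We have $I_aI_b=I_{ab}$ and $I_1=\mathcal C$. By (a), the map $a\mapsto I_a$ is monotone and preserves suprema.

Suppose that $I_a\subseteq I_d$. By (b), $e_a\otimes N\subseteq\mathrm{Loc}(e_dN)$. Since $e_d$ annihilates $N_d$, so does $e_a$. Taking $c=1$ in (3.2) gives $a\le d$. ∎

## 4. Localizing ideals are congruences

Fix a tensor category $\mathcal C$. We treat graded coalgebras in $\mathcal C$ as homotopy types, in the spirit of Quillen's rational homotopy theory. We then make the grading divisible, as in the ring $k[t^{1/2^\infty}]$ of almost ring theory.

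### 4.1 Connected coalgebras

Let $\mathrm{Gr}(\mathcal C)$ be the category of $\mathbb N$-graded objects with Day convolution. We call the grading the *weight*. Let $\mathcal A=\mathcal A(\mathcal C)$ be the category of cocommutative coalgebras $X$ in $\mathrm{Gr}(\mathcal C)$ whose counit is invertible in weight $0$. Write $\bar X$ for the positive weight part of $X$. For a map $f$ in $\mathcal A$, write $\operatorname{cof}f$ for its cofibre in $\mathrm{Gr}(\mathcal C)$.

The category of all cocommutative coalgebras is presentable, with colimits computed on underlying objects [Ell, §3.1]. The full subcategory $\mathcal A$ is accessible and closed under weakly contractible colimits, and the unit coalgebra $1$ is a zero object of it. So $\mathcal A$ is presentable. The functors $X\mapsto X_n$ for $n\ge1$ preserve colimits and are jointly conservative.

For the following constructions, regard $\mathcal A^{\rm op}$ as a full subcategory of the commutative algebras in $\mathrm{Gr}(\mathrm{Ind}(\mathcal C^{\rm op}))$, formed in a larger universe. This is legitimate because the convolution involves only finite sums in each weight.

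*Truncations.* Killing the weights above $n$ is a localization compatible with the tensor product. Dually we obtain coalgebras $X_{\le n}\to X$, with $X=\operatorname{colim}X_{\le n}$.

*One weight.* Let $n\geq1$. The truncation at weight $n$ of the free algebra on an object $V$ of weight $n$ is $1\oplus V$. So on algebras of this shape, the conservative functor $X\mapsto X_n$ has a left adjoint with invertible unit. It is therefore an equivalence. We obtain a cocontinuous functor $T_n:\mathcal C\to\mathcal A$, and every $X\in\mathcal A$ concentrated in weights $0$ and $n$ is $T_n(X_n)$. In particular there are cofibre sequences in $\mathcal A$
$$X_{\le n-1}\to X_{\le n}\to T_n(X_n).\tag{4.1}$$

*Pullbacks.* Pushouts of commutative algebras are computed by the bar construction. In weight $n$, its normalized terms vanish in simplicial degrees above $n$. Its realization is thus a finite colimit in each weight, and remains in $\mathcal C^{\rm op}$.

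Dually, $X\times_ZY$ has underlying object $\operatorname{Tot}(X\otimes Z^{\otimes\bullet}\otimes Y)$. Its weight $n$ part has a natural finite filtration with layers
$$\Sigma^{-k}(X\otimes\bar Z^{\otimes k}\otimes Y)_n,\qquad0\le k\le n.\tag{4.2}$$
In particular, $X\times Y=X\otimes Y$.

**Lemma 4.1.**

1. *Base change in $\mathcal A$ preserves weakly contractible colimits.*
2. *Let $f$ be a map over $Z$ that is invertible in weights $<n$, and let $f'$ be its base change along $Y\to Z$. Then $f'$ is invertible in weights $<n$, and $(\operatorname{cof}f')_n\to(\operatorname{cof}f)_n$ is invertible. In particular, base change is conservative.*

*Proof.* Part (1) follows from (4.2). For (2), the layers of $(\operatorname{cof}f')_m$ are $\Sigma^{-k}(\operatorname{cof}f\otimes\bar Z^{\otimes k}\otimes Y)_m$. They vanish for $m<n$. For $m=n$, only the layer $k=0$ survives, and it is $(\operatorname{cof}f)_n$. ∎

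Let $\mathcal E(\mathcal C)$ be the category of pairs $(B,X)$, where $B$ is a space and $X:B\to\mathcal A$ is a functor. Its colimits and limits are
$$(\operatorname{colim}B_i,\ \operatorname{colim}u_{i!}X_i),\qquad(\lim B_i,\ \lim p_i^*X_i),\tag{4.3}$$
where $u_i$ and $p_i$ are the structure maps. The full inclusion $\mathcal A\subseteq\mathcal E(\mathcal C)$ given by $B=*$ preserves limits and weakly contractible colimits.

**Lemma 4.2.** *$\mathcal E(\mathcal C)$ is a topos. For every $Y\in\mathcal A$, the map $1\to Y$ is an effective epimorphism and $Y$ is ∞-connected.*

*Proof.* By [H1, Corollary 5], $\mathcal E(\mathcal C)$ is a topos if weakly contractible colimits in the presentable category $\mathcal A$ are van Kampen. They are universal by Lemma 4.1(1).

Let $Y_i\to X_i$ be a cartesian transformation of weakly contractible diagrams, with colimit $Y\to X$. We must show that the maps $g_i:Y_i\to X_i\times_XY$ are invertible. By universality, $\operatorname{colim}g_i$ is invertible.

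Suppose all $g_i$ are invertible in weights $<n$. For each arrow $i\to j$, the map $g_i$ is the base change of $g_j$ along $X_i\to X_j$. By Lemma 4.1(2), the diagram $i\mapsto(\operatorname{cof}g_i)_n$ sends all arrows to isomorphisms. Its index category is weakly contractible, so each of its values equals its colimit, which is zero. Induction on $n$ proves that the $g_i$ are invertible.

The image of $1\to Y$ is a subobject $U\to Y$ lying in $\mathcal A$. Its base change along $1\to Y$ is invertible, so $U=Y$ by Lemma 4.1(2). Thus every object of $\mathcal A$ is pointed and connected. Since $\mathcal A$ is closed under loops, its objects are ∞-connected. ∎

### 4.2 Dividing the weights

Let $\delta:\mathrm{Gr}(\mathcal C)\to\mathrm{Gr}(\mathcal C)$ be the symmetric monoidal functor that doubles weights. By (4.2) and (4.3), it induces a morphism of topoi $\delta:\mathcal E(\mathcal C)\to\mathcal E(\mathcal C)$. Put
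$$\mathcal E_\infty(\mathcal C)=\operatorname{colim}\big(\mathcal E(\mathcal C)\xrightarrow\delta\mathcal E(\mathcal C)\xrightarrow\delta\cdots\big)\quad\text{in }\mathrm{Pr}^L.$$
By [HTT, Theorem 6.3.3.1], this is a topos, the structure functors $\varphi_0,\varphi_1,\dots$ are morphisms, and it is also the colimit of topoi. By the same formulas, a cocontinuous symmetric monoidal functor $\mathcal C\to\mathcal C'$ induces a morphism $\mathcal E_\infty(\mathcal C)\to\mathcal E_\infty(\mathcal C')$.

**Lemma 4.3.** *The functor $\varphi_0$ is conservative.*

*Proof.* On graded objects, $\delta$ has the left adjoint $\psi$ given by $(\psi X)_n=X_{2n}$. As a left adjoint of a symmetric monoidal functor, $\psi$ is oplax symmetric monoidal. It therefore acts on $\mathcal A$, where it preserves colimits and satisfies $\psi\delta\simeq\mathrm{id}$. By (4.3), the same holds on $\mathcal E(\mathcal C)$.

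The functors $\psi^k$ form a cocone in $\mathrm{Pr}^L$. It defines a functor $\Psi:\mathcal E_\infty(\mathcal C)\to\mathcal E(\mathcal C)$ with $\Psi\varphi_0\simeq\mathrm{id}$. ∎

For a positive dyadic rational $w=n/2^k$, put $T_w=\varphi_kT_n$. This is well defined because $\delta T_n=T_{2n}$. It is a cocontinuous functor from $\mathcal C$ to the pointed objects of $\mathcal E_\infty(\mathcal C)$.

The smash product of $X,Y\in\mathcal A$ has positive part $\bar X\otimes\bar Y$. Hence
$$T_w(V)\wedge T_{w'}(W)\simeq T_{w+w'}(V\otimes W).\tag{4.4}$$

For $I\in\mathrm{Id}(\mathcal C)$, let $K(I)$ be the congruence generated by the maps $T_w(V)\to1$, for all $w$ and all $V\in I$.

**Proposition 4.4.** *The map $K:\mathrm{Id}(\mathcal C)\to\mathrm{Cong}(\mathcal E_\infty(\mathcal C))$ is injective and preserves small suprema and binary products. Its values are of small generation. Moreover, $K(\mathcal C)=\mathrm{Conn}_\infty$, and the hypercompletion of $\mathcal E_\infty(\mathcal C)$ is $\mathcal S$.*

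*Proof. Suprema.* For a congruence $L$, consider the objects $V$ such that $T_w(\Sigma^mV)\to1$ lies in $L$ for all $w$ and all $m\in\mathbb Z$. They form a localizing subcategory $\Lambda(L)$, and
$$K(I)\subseteq L\iff I\subseteq\Lambda(L).$$
So $K$ preserves small suprema. Each $I$ is generated by a set as a localizing subcategory, so $K(I)$ is of small generation.

*Injectivity.* Suppose $K(I)\subseteq K(J)$, and let $q:\mathcal C\to\mathcal C/J$ be the quotient. The induced morphism of topoi inverts $K(J)$. So for $V\in I$, the object $T_1(qV)$ is contractible in $\mathcal E_\infty(\mathcal C/J)$. Lemma 4.3 gives $qV=0$, that is, $V\in J$.

*Generators.* Let $\mathcal W_I$ consist of the maps $\varphi_k(f)$, where $k\geq 0$ and $f$ is a map of $\mathcal A$ such that all weight components of $\operatorname{cof}f$ lie in $I$. We claim that
$$K(I)=\mathcal W_I^{\,a}.\tag{4.5}$$
The condition on $f$ says that $f$ is inverted by the left exact functor $\mathcal A(\mathcal C)\to\mathcal A(\mathcal C/I)$. Hence $\mathcal W_I$ is closed under diagonals. By (F1), $\mathcal W_I^{\,a}$ is a congruence, and it contains $K(I)$.

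Conversely, the fibre $G$ of such an $f$ has $G_n\in I$ for $n\ge1$. By (4.1) and induction, each $\varphi_k(G_{\le n})$ is contractible modulo $K(I)$. So $\varphi_k(G)\to1$ lies in $K(I)$. By Lemma 4.2, this map is a base change of $\varphi_k(f)$ along an effective epimorphism. Thus $\varphi_k(f)\in K(I)$, which proves (4.5).

*Products.* Any two maps of $\mathcal W_I$ and $\mathcal W_J$ come from a common stage $k$, and $\operatorname{cof}(f\square g)=\operatorname{cof}f\otimes\operatorname{cof}g$. So $\mathcal W_I\square\mathcal W_J\subseteq\mathcal W_{IJ}$. By (F1) and (4.5), $K(I)K(J)\subseteq K(IJ)$.

Conversely, let $V\in I$ and $W\in J$. By (4.4), the map $1\to T_w(\Sigma^mV\otimes W)$ is a cobase change of
$$\big(1\to T_{w/2}(\Sigma^mV)\big)\,\square\,\big(1\to T_{w/2}(W)\big).$$
It therefore lies in $K(I)K(J)$, which is a congruence by [A1]. So $V\otimes W\in\Lambda(K(I)K(J))$, and $K(IJ)\subseteq K(I)K(J)$.

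*The unit ideal.* Lemma 4.2 gives $K(\mathcal C)\subseteq\mathrm{Conn}_\infty$. By (4.5), a morphism inverts $K(\mathcal C)$ exactly when its restriction to every stage inverts all maps $X\to1$ with $X\in\mathcal A$.

The map $(B,X)\to(B,1)$ is a colimit of such maps. So the condition says that each restriction factors through the left exact localization $\mathcal E(\mathcal C)\to\mathcal S$, $(B,X)\mapsto B$. Thus $\mathcal E_\infty(\mathcal C)/\!/K(\mathcal C)=\mathcal S$. Since $\mathcal S$ is hypercomplete, $\mathrm{Conn}_\infty\subseteq K(\mathcal C)$. ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** The implication (1)⇒(2) holds because $\mathrm{Cong}(\mathcal E)$ is a ⊗-frame.

Assume (2). If $Q$ is not a ⊗-frame, adjoin a new top element that acts as a unit. The law $xy\le x$ ensures that the result is a ⊗-frame. Now compose the embeddings of Propositions 3.2 and 4.4. ∎

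**Proof of Theorem B.** (1) Let $\kappa$ be a unital embedding. By (F3), $\mu(x)=\kappa(x)^{\rm mono}$ defines a morphism from $Q$ to a frame. The largest $y$ with $\mu(y)\le\mu(x)$ is then radical and lies above $x$. If $\sqrt x=1$, it follows that $\mu(x)=\mathrm{All}$. So $\kappa(x)=\mathrm{All}$ and $x=1$.

(2) Suppose $\mathcal E$ has hypercompletion $\mathcal S$, and let $K\not\subseteq\mathrm{Conn}_\infty$. By (F2), $K\vee\mathrm{Conn}_\infty=\mathrm{All}$. Applying $(-)^{\rm mono}$ gives $K=\mathrm{All}$. So $\mathrm{Cong}(\mathcal E)$ is local, and so is any ⊗-frame unitally embedded in it.

Conversely, let $Q$ be local. Take $\kappa$ from Theorem A and redefine $\kappa(1)=\mathrm{All}$. The new map is injective and multiplicative. It preserves suprema because a supremum in $Q$ equals $1$ only if one of its terms does.

(3) Let $Q$ be algebraic and satisfy (R). We imitate the localization of a ring at a prime. Call $p\ne1$ *prime* if $xy\le p$ implies $x\le p$ or $y\le p$. For such a $p$, put
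$$j_p(x)=\bigvee\{c\text{ compact}:\ sc\le x\text{ for some compact }s\not\le p\}.$$
The displayed set is closed under finite suprema and under passing to smaller compact elements. So it is exactly the set of compact elements below $j_p(x)$.

Since products of compact elements are compact, it follows that $j_p$ is a closure operator with $x\,j_p(y)\le j_p(xy)$. By [A1, Proposition A.2.1], its fixed points form a ⊗-frame $Q_p$, and $j_p:Q\to Q_p$ is a morphism. We have $j_p(p)=p$, and $j_p(x)=1$ for $x\not\le p$. So $Q_p$ is local.

The maps $j_p$ are jointly injective. Given $a\not\le b$, choose a compact $c\le a$ with $c\not\le b$. Let $x$ be the largest element with $xc\le b$. Then $x\ne1$, so by (R) there is a compact $t\not\le\sqrt x$.

By Zorn's lemma, choose $p\ge x$ maximal among the elements that lie above no power of $t$. If $y,z\not\le p$, then $t^m\le p\vee y$ and $t^n\le p\vee z$ for some $m,n$. Hence $t^{m+n}\le p\vee yz$, so $yz\not\le p$. Thus $p$ is prime. Since $sc\le b$ implies $s\le x\le p$, we have $c\not\le j_p(b)$, and so $j_p(a)\not\le j_p(b)$.

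Embed each $Q_p$ unitally in some $\mathrm{Cong}(\mathcal E_p)$, using (2). The product category $\prod_p\mathcal E_p$ is a topos. Each of its maps is the coproduct of its components, which are base changes of it. So its congruences and their products are computed componentwise, and
$$Q\hookrightarrow\prod_pQ_p\hookrightarrow\prod_p\mathrm{Cong}(\mathcal E_p)=\mathrm{Cong}\Big(\prod_p\mathcal E_p\Big).$$

Finally, finite ⊗-frames and ideal lattices of rings are algebraic with compact unit. In them every $x\ne1$ lies below a maximal element different from $1$. Such an element is prime, hence radical. So (R) holds. ∎

## 6. Proof of Theorem C

### Part (1)

We adapt the cubical induction of Goodwillie [G, §2], with (BM) in place of connectivity estimates. We induct on $n$. The case $n=1$ is trivial, so let $n\geq2$.

We may assume that the $K_i$ are of small generation. Indeed, only finitely many maps occur in the hypothesis, and $K_T$ is the union of the products $K'_T$ over congruences $K'_i\subseteq K_i$ of small generation. To see this, note that any set of maps in this union lies in a single $K'_T$. So the union is an acyclic class, and it contains the generators of $K_T$.

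By (F2), we may now pass to $\mathcal E/\!/K_{[n]}$ and assume that $K_{[n]}=\mathrm{Iso}$.

Write $\operatorname{colim}^\circ X=\operatorname{colim}_{S\ne[n]}X(S)$. For $S\ne[n]$, let $g_S:X(S)\to\lim_{R\supsetneq S}X(R)$ be the matching map. We use two observations.

**(a)** If the gap maps of all $T$-faces lie in $K_T$, then so does the gap map of $X$. This holds because, in $\mathcal E/\!/K_T$, a cube of cartesian cubes is cartesian. The same is true of cogap maps.

**(b)** Condition (G) holds if and only if $g_S\in K_{S^c}$ for all $S\ne[n]$. Necessity is clear. For sufficiency, fix $T$ and work in $\mathcal E/\!/K_T$, where $g_R$ is invertible for all $R\subseteq T^c$. If the $T$-faces at all $R'$ with $R\subsetneq R'\subseteq T^c$ are cartesian, then $g_R$ is the gap map of the $T$-face at $R$. Downward induction on $R$ finishes the argument.

**(G) implies (G′).** By induction it suffices to show that $X$ is cocartesian.

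For a nonempty upward closed $U\subseteq\mathcal P([n])$, let $X^U$ be the right Kan extension of $X|_U$. Its matching map at $S$ is $g_S$ if $S\in U$, and is invertible otherwise. By (b), every $X^U$ satisfies (G).

For $U=\{[n]\}$, the cube $X^U$ is constant, hence cocartesian. For $U=\{S\neq\emptyset\}$ it is $X$, because $g_\emptyset$ is invertible. So it suffices to treat an enlargement $U'=U\cup\{S\}$ with $S\ne\emptyset,[n]$. Put $Y=X^U$ and $Y'=X^{U'}$, and assume that $Y$ is cocartesian.

The map $Y'(R)\to Y(R)$ is invertible for $R\not\subseteq S$. For $R\subseteq S$, it is the base change of $g_S:Y'(S)\to Y(S)$.

Regard the $(n+1)$-cube $Y'\to Y$ as an $S^c$-cube of $(|S|+1)$-cubes. All but the first of these are isomorphisms of cubes, hence cocartesian. By universality of colimits, the cogap map of the first is the join over $Y(S)$ of $g_S$ with the cogap map $c$ of $Y|_{\mathcal P(S)}$. This join is a base change of $g_S\square c$. By induction $c\in K_S$, so the join lies in $K_{S^c}K_S=\mathrm{Iso}$.

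Thus the $(n+1)$-cube is cocartesian. Equivalently, the square
$$\begin{array}{ccc}\operatorname{colim}^\circ Y'&\longrightarrow&Y'([n])\\ \downarrow&&\downarrow\\ \operatorname{colim}^\circ Y&\longrightarrow&Y([n])\end{array}$$
is a pushout. Its top map lies in $K_S$, by induction and (a). Its left map is a colimit of maps in $K_{S^c}$. By (BM) the square is a pullback. The bottom map is invertible, so the top map is too.

**(G′) implies (G).** By induction, the proper faces of $X$ satisfy (G). We must show that $g=g_\emptyset$ is invertible. Put
$$J=\bigcap_{\emptyset\ne T\subsetneq[n]}K_T,\qquad K=\bigvee_iK_i.$$
By (a), $g\in J$. We have $JK_i\subseteq K_{[n]\setminus i}K_i=\mathrm{Iso}$. Hence $JK=\mathrm{Iso}$ and $J^2=\mathrm{Iso}$.

Let $Y$ be obtained from $X$ by replacing $X(\emptyset)$ with the target of $g$. By (b), $Y$ satisfies (G), so it is cocartesian by the first half of the proof. Since $X$ is also cocartesian, the map $h:\operatorname{colim}^\circ X\to\operatorname{colim}^\circ Y$ is invertible.

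Let $\partial$ be the poset of proper nonempty subsets of $[n]$. Its realization is $S^{n-2}$. Put $W=\operatorname{colim}_\partial X$. Then $\operatorname{colim}^\circ X$ is the pushout of
$$X(\emptyset)\leftarrow S^{n-2}\times X(\emptyset)\to W,$$
and likewise for $Y$. Therefore $h$ is a cobase change of the iterated codiagonal
$$(S^{n-2}\to1)\,\square\, g=\nabla^{n-1}g\in J.$$
The map along which this cobase change is taken is itself a cobase change of $S^{n-2}\times Y(\emptyset)\to W$. That map lies in $K$, being the colimit of the maps $Y(\emptyset)\to Y(S)$ for $S\in\partial$. By (BM), $\nabla^{n-1}g$ is a base change of $h$, so it is invertible.

Finally, suppose that $u\in J$ and $\nabla u$ is invertible. The pushout square of $u$ along itself has invertible coprojections, and it is a pullback by (BM). So $u$ is invertible. Applying this $n-1$ times shows that $g$ is invertible. ∎

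### Part (2)

A strongly cocartesian cube with edges in the $K_i$ satisfies (G′). So its gap map lies in $K_{[n]}$, which proves one direction.

Conversely, suppose that $\varphi$ makes all these cubes cartesian. We may assume $n\ge2$.

Let $A_i$ be pointed objects of a slice $\mathcal E_{/B}$, with $A_i\to B$ in $K_i$. The cube $S\mapsto\bigvee_{i\notin S}\Sigma A_i$ of collapse maps is one of the cubes in question. So $\varphi$ makes its total fibre in the slice contractible.

Apply the natural map $w_n$ of Lemma 2.1 to the cube of tuples obtained by replacing $A_i$ with $1$ for $i\in S$. The source cube is contractible away from its initial vertex, so $w_n$ lifts to the total fibre. Hence $\varphi(w_n)$ is null. Since $\Omega w_n$ has a retraction and a pointed suspension is connected, $\varphi$ makes $\Sigma(A_1\wedge\dots\wedge A_n)$ contractible. The same then holds for the join
$$A_1*\dots*A_n\simeq\Sigma^{n-1}(A_1\wedge\dots\wedge A_n).$$

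Now let $u_i\in K_i$. Pull these maps back to the product $B$ of their codomains, obtaining objects $U_i\in\mathcal E_{/B}$. Their join is $u_1\square\dots\square u_n$. Taking $A_i=S^0*U_i$ shows that $\varphi$ inverts
$$(S^{n-1}\to1)\,\square\, u_1\,\square\dots\square\, u_n.$$
So the congruence $L=\varphi(K_{[n]})^a$ satisfies $\sigma^nL=\mathrm{Iso}$.

Let $P\to B'$ be a monomorphism in $L$. Then $S^{n-1}*P$ is contractible in $\mathcal F_{/B'}$. On the closed complement of $P$, this says that $S^{n-1}$ is contractible. By (F2), this happens only in the trivial topos. So $P\to B'$ is invertible.

Thus $L^{\rm mono}=\mathrm{Iso}$, and (F3) gives $L=\sigma^nL=\mathrm{Iso}$. ∎

## 7. Proof of Corollary D

**(1) and (2).** Apply Theorem A to $Q=[0,1]$ with the product $\max(0,x+y-1)$. In the resulting topos $\mathcal E$, the congruence $\mathrm{Conn}_\infty=\kappa(1)$ is idempotent and differs from $\mathrm{Iso}$. It contains no non-invertible monomorphism, which proves (1).

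Every $x<1$ is nilpotent, so $\mathrm{Conn}_\infty$ is a supremum of nilpotent congruences. It is also radical, so $\sqrt{\mathrm{Iso}}=\mathrm{Conn}_\infty$. Therefore
$$\lim_n\mathcal E/\!/\mathrm{Iso}^n=\mathcal E,\qquad\lim_n\mathcal E/\!/(\sqrt{\mathrm{Iso}})^n=\mathcal S.$$
These are inequivalent, since $\mathcal E$ is not hypercomplete.

**(3).** Let $\mathcal C$ be the derived category of a field, and consider the topos $\mathcal E(\mathcal C)$. By Lemma 4.2, $\mathrm{Conn}_\infty\ne\mathrm{Iso}$. We show that $\mathrm{Iso}$ is radical.

Suppose $L^2=\mathrm{Iso}$ and $f\in L$ is not invertible. By (F3), $f$ is ∞-connected, so it is an isomorphism on base spaces. Some component of $f$ is then a non-invertible map of $\mathcal A$, and it is a base change of $f$. By Lemma 4.1(2), its fibre $G$ has $\bar G\ne0$.

The map $1\to G$ lies in $L$. Its pushout product with itself has cofibre $\bar G\otimes\bar G\ne0$, a contradiction.

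**(4).** Work in $\mathcal E_\infty(\mathrm{Sp})$. We imitate the classical construction of a locally free perfect group, in which generators are repeatedly sent to commutators.

Put $V_0=\mathbf 1$, $V_{k+1}=V_k\oplus\Sigma\mathbf 1$ and $X_k=T_{2^{-k}}(V_k)$. With $v=2^{-k-1}$, formula (4.4) and Lemma 2.1 give maps
$$X_k\simeq\Sigma\big(T_v(\Sigma^{-1}V_k)\wedge T_v(\mathbf 1)\big)\xrightarrow{\ w_2\ }T_v(V_k)\vee T_v(\Sigma\mathbf 1)\simeq X_{k+1}.$$

Let $X=\operatorname{colim}X_k$. It is ∞-connected because each $X_k$ is. Its suspension is a sequential colimit along null maps, so it is contractible.

On the other hand, $\Omega X=\operatorname{colim}\Omega X_k$ is a sequential colimit along maps with retractions. So it has $\Omega X_0$ as a retract. The object $X_0$ is connected, and it is not contractible by Lemma 4.3. Hence $\Omega X_0$ is not contractible, and neither is $X$. ∎
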